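\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}
\title{An elementary proof of the bounds on generalized covering radii of binary primitive double-error-correcting BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiong and Yip proved that the generalized covering radii of the binary primitive double-error-correcting BCH code satisfy $2t\le\rho_t(\BCH(2,m))\le 2t+1$ once $m$ is large in terms of $t$. Their upper bound rests on a Weil-type estimate for rational functions, and later proofs use the Lang--Weil bound. We give a short proof that needs only the square of one exponential sum and a pigeonhole step, the latter used by Li, Li, Luo and Sun for Zetterberg codes. It relaxes the hypothesis of the upper bound from $m\ge 2t+3+2\log_2(t-1)$ to $m\ge 2t+2$, and removes it for odd $m$. A separate argument extends the upper bound to every $m\ne 2t$, a restriction that is necessary when $t=2$.
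\end{abstract}

\section{Introduction}\label{sec:intro}

The covering radius of a linear code is the least $r$ such that each syndrome lies in the span of at most $r$ columns of a parity-check matrix. Elimelech, Firer, and Schwartz~\cite{EFS} asked instead for $r$ columns whose span contains $t$ prescribed syndromes at once. The resulting parameters $\rho_t$, the \emph{generalized covering radii} (GCR), measure how many stored symbols must be read to answer $t$ linear queries to a database.

For the binary primitive double-error-correcting BCH code $\BCH(2,m)$, the value $\rho_1=3$ is classical~\cite{GPZ}. Yohananov and Schwartz~\cite{YS} showed that $\rho_2=5$, except that $\rho_2=6$ for $m=4$. \"Ozbudak and \"Ozt\"urk~\cite{OO} showed that $\rho_3=7$ for even $m\ge8$ and $\rho_3\in\{6,7\}$ for odd $m\ge 9$. All orders were first treated by Xiong and Yip~\cite[Theorems IV.1 and IV.2]{XY}, who proved
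\begin{align}
\rho_t(\BCH(2,m))&\ge 2t &&\text{if } 2^m\ge 2^{t(2t-1)}/(2t-1)!, \label{eq:low}\\
\rho_t(\BCH(2,m))&\le 2t+1 &&\text{if } t\ge2 \text{ and } m\ge 2t+3+2\log_2(t-1). \label{eq:up}
\end{align}

The lower bound is a short count, and the difficulty lies in \eqref{eq:up}. Xiong and Yip write each of the $t$ syndromes as a sum of three columns, one of which is shared by all. This imposes $t$ simultaneous trace conditions on the shared column. They expand these into $2^t-1$ character sums of rational functions with up to $t$ poles, and apply a Weil-type bound of Cochrane and Pinner~\cite{CP}. Xiong, Yip, and Zullo~\cite{XYZ} gave a geometric proof, valid for any number of errors, using the Jacobian criterion, B\'ezout's inequality and an explicit Lang--Weil estimate. Belinsky and Zabokritskiy~\cite{BZ} refined its threshold. For two errors, both require larger fields than \eqref{eq:up} does.

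In this paper we keep the shared column of \cite{XY} but never solve simultaneous conditions. Our contributions are as follows.

\begin{itemize}
\item \textbf{An elementary proof.} We prove \eqref{eq:low}, and we prove $\rho_t\le 2t+1$ whenever $m$ is odd or $m\ge 2t+2$, which contains \eqref{eq:up}. Any one syndrome can use about half of all columns as the shared column. Hence some column serves more than half of the nonzero vectors in the span of the given syndromes, and these vectors include a basis. No point count on a curve or variety is invoked.

\item \textbf{Bounds for small $m$.} We extend the upper bound to all $m\neq 2t$. We also derive the lower bounds of \cite{YS,OO,XY} for $t\le4$ from one dimension count.
\end{itemize}

The step of choosing the basis after the shared column appears in the work of Li, Li, Luo, and Sun~\cite[Section 3.2]{LLLS}, and we claim no novelty for it. They use it to prove $\rho_t\le2t+1$ for generalized Zetterberg codes, under the same condition $m\ge2t+2$ in the binary case. Their argument draws on the Hasse--Weil bound for curves of genus one and treats one-column syndromes by a separate induction. To our knowledge the step has not been applied to BCH codes. Here an explicit substitution, valid for every syndrome, makes both of those ingredients unnecessary.

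Section~\ref{sec:pre} fixes notation and proves the one estimate we need. Section~\ref{sec:general} gives the complete proof of \eqref{eq:low} and \eqref{eq:up}. Section~\ref{sec:small}, on which that proof does not depend, deals with small $m$, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Throughout, $t\ge1$, $m\ge3$ and $q=2^m$. (For $m=2$ the code is zero.) Spans, subspaces and dimensions are taken over $\F_2$. For $x\in\F_q$ we put
\[\mb{v}(x)\triangleq(x,x^3)\in\F_q^2 .\]

\subsection{Primitive BCH Codes and Their Generalized Covering Radii}

The code $\BCH(2,m)$ is the binary code of length $q-1$ whose parity-check matrix has the \emph{columns} $\mb{v}(x)$, $x\in\F_q^*$. It has redundancy $2m$, that is, the columns span $\F_q^2$ \cite{MS}. By definition~\cite[Definition 1]{EFS}, $\rho_t=\rho_t(\BCH(2,m))$ is the least $r$ such that any $t$ vectors of $\F_q^2$ lie in the span of at most $r$ columns. Since $\mb{v}(0)=\mb{0}$, it does no harm to allow $x=0$ in such a span.

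Clearly $\rho_t\le 2m$, so the bound $\rho_t\le2t+1$ is trivial for $t\ge m$. For $t<m$, any $t$ vectors lie in a subspace of dimension exactly $t$, and it suffices to cover these subspaces.

\subsection{Additive Character Sums and Quadratic Equations}

Let $\tr:\F_q\to\F_2$ be the trace and let $\psi(u)=(-1)^{\tr(u)}$. Then $\psi(u^2)=\psi(u)$, and $\sum_{u\in\F_q}\psi(du)=0$ for $d\ne0$. The additive map $s\mapsto s^2+s$ has kernel $\F_2$ and its values have trace zero. Comparing sizes, \emph{every} element of trace zero has the form $s^2+s$ with $s\in\F_q$.

The next estimate and its proof are classical; see \cite{Carlitz} for the exact values of the sums.

\begin{lem}\label{lem:sum}
Let $S(c,d)=\sum_{u\in\F_q}\psi(cu^3+du)$. If $(c,d)\ne(0,0)$, then $|S(c,d)|\le2\sqrt q$. If $m$ is odd and $c\neq0$, then $S(c,0)=0$.
\end{lem}

\begin{proof}
As $S(0,d)=0$ for $d\ne0$, let $c\ne0$. Square the sum, call the two variables $u$ and $u+h$, and use $\psi(ch^2u)=\psi(c^2h^4u^2)$:
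\[
S(c,d)^2=\sum_{h\in\F_q}\psi(ch^3+dh)\sum_{u\in\F_q}\psi\big((ch+c^2h^4)u^2\big).
\]
Squaring permutes $\F_q$, so the inner sum vanishes unless $ch+c^2h^4=0$. This equation has at most four roots $h$, whence $S(c,d)^2\le4q$. If $m$ is odd, then cubing permutes $\F_q$, so $S(c,0)=\sum_u\psi(cu)=0$.
\end{proof}

\section{General bounds on $\rho_t(\BCH(2,m))$}\label{sec:general}

\subsection{Lower bound for large $m$}

Here we use the ball-covering count of \cite{EFS}, just as \cite{XY} does.

\begin{thm}\label{thm:low}
If $2^m\ge 2^{t(2t-1)}/(2t-1)!$, then $\rho_t(\BCH(2,m))\ge2t$.
\end{thm}

\begin{proof}
Put $r=2t-1$. The hypothesis gives $q\ge(r+1)^r/r!\ge r+1$, so there are at least $r$ columns. If $\rho_t\le r$, then each of the $q^{2t}$ ordered $t$-tuples of vectors lies in the span of some $r$ distinct columns. One such span contains at most $2^{rt}$ tuples. Hence
\[
q^{2t}\le\binom{q-1}{r}2^{rt}<q^r\,\frac{2^{rt}}{r!}\le q^{r+1}=q^{2t},
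\]
a contradiction.
\end{proof}

\subsection{Upper bound for large $m$}

Call $x\in\F_q$ a \emph{pivot} of $\mb{w}\in\F_q^2$ if $\mb{w}=\mb{v}(x)+\mb{v}(y)+\mb{v}(z)$ for some $y,z\in\F_q$. Put $\varepsilon=1$ if $m$ is odd, and $\varepsilon=\sqrt q+1$ if $m$ is even.

\begin{lem}\label{lem:pivot}
Every $\mb{w}\in\F_q^2$ has at least $q/2-\varepsilon$ pivots.
\end{lem}

\begin{proof}
Write $\mb{w}=(a,a^3+c)$. Given $u\in\F_q^*$ with $\tr(cu^3)=0$, choose $s$ with $s^2+s=cu^3$ and set
\[
x=a+\frac1u,\qquad y=a+\frac su,\qquad z=a+\frac{s+1}{u}.
\]
Then $x+y+z=a$ and
\[
x^3+y^3+z^3=(x+y+z)^3+(x+y)(y+z)(z+x)=a^3+\frac{s^2+s}{u^3}=a^3+c .
\]
So $a+1/u$ is a pivot of $\mb{w}$. The number of such $u$ is $\frac12\big(q+S(c,0)\big)-1$. This is at least $q/2-\varepsilon$, by Lemma~\ref{lem:sum} if $c\ne0$ and because $S(0,0)=q$ otherwise.
\end{proof}

\begin{thm}\label{thm:up}
If $m$ is odd or $m\ge2t+2$, then $\rho_t(\BCH(2,m))\le2t+1$.
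\end{thm}

\begin{proof}
We may assume $t<m$. Let $W\subseteq\F_q^2$ be a subspace of dimension $t$. By Lemma~\ref{lem:pivot} and the pigeonhole principle, some $x\in\F_q$ is a pivot of at least
\begin{equation}\label{eq:M}
M\triangleq\frac{(2^t-1)(q/2-\varepsilon)}{q}=2^{t-1}-\frac12-\frac{(2^t-1)\varepsilon}{q}
\end{equation}
nonzero vectors of $W$. The product $2(2^t-1)\varepsilon$ is at most $q-2$ if $m$ is odd, and at most $(\sqrt q-2)(\sqrt q+1)$ if $m$ is even. In both cases it is less than $q$, so $M>2^{t-1}-1$.

A proper subspace of $W$ has at most $2^{t-1}-1$ nonzero vectors. Therefore the vectors of $W$ with pivot $x$ include a basis $\mb{w}_1,\dots,\mb{w}_t$. Writing $\mb{w}_i=\mb{v}(x)+\mb{v}(y_i)+\mb{v}(z_i)$, we obtain
\[
W\subseteq\spa\{\mb{v}(x),\mb{v}(y_1),\mb{v}(z_1),\dots,\mb{v}(y_t),\mb{v}(z_t)\}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:low} is \eqref{eq:low}, and Theorem~\ref{thm:up} implies \eqref{eq:up}. This completes the proof of the theorem of Xiong and Yip.

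\section{Bounds for small $m$}\label{sec:small}

\subsection{Upper bound for $m\ne2t$}

For small even $m$, one pivot still covers a hyperplane of $W$. The following lemma supplies the last dimension at the cost of two columns.

\begin{lem}\label{lem:last}
Let $U$ be a span of columns with $\dim U\ge m+1$. For every $\mb{w}\in\F_q^2$ there are $y,z\in\F_q$ with $\mb{w}+\mb{v}(y)+\mb{v}(z)\in U$.
\end{lem}

\begin{proof}
Suppose this fails for some $\mb{w}$; then $\mb{w}\notin U$. The additive characters of $\F_q^2$ are the maps $\chi(a,b)=\psi(da+cb)$, and we put $S_\chi=\sum_{x\in\F_q}\chi(\mb{v}(x))=S(c,d)$. Let $X^{+}$ and $X^-$ consist of the characters that are trivial on $U$ and satisfy $\chi(\mb{w})=1$ and $\chi(\mb{w})=-1$, respectively. Then $|X^+|=|X^-|=q^2/(2|U|)\le q/4$.

By orthogonality and our supposition, $\sum_{\chi\in X^+\cup X^-}\chi(\mb{w})S_\chi^2=0$. The trivial character lies in $X^+$ and has $S_\chi=q$, so Lemma~\ref{lem:sum} gives
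\[
q^2\le\sum_{\chi\in X^+}S_\chi^2=\sum_{\chi\in X^-}S_\chi^2\le4q\,|X^-|\le q^2 .
\]
Equality holds throughout. Thus $|X^+|=q/4$, and $S_\chi=0$ for all nontrivial $\chi\in X^+$. By orthogonality again, the number of $x\in\F_q$ with $\mb{v}(x)\in U+\spa\{\mb{w}\}$ is $|X^+|^{-1}\sum_{\chi\in X^+}S_\chi=4$. But $U$ contains $\mb{v}(0)$ and at least $m+1\ge4$ columns, a contradiction.
\end{proof}

\begin{thm}\label{thm:all}
If $m\ne2t$, then $\rho_t(\BCH(2,m))\le2t+1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:up} we may assume that $m$ is even and $t<m\le2t-2$. Let $W$ have dimension $t$, and take $x$ and $M$ as in \eqref{eq:M}. We have $M>2^{t-2}-1$. Indeed, $q/2-\varepsilon\ge q/4$ if $m\ge6$, while $m=4$ forces $t=3$ and $M=21/16$.

Hence $x$ is a pivot of $t-1$ independent vectors of $W$, and these lie in the span of at most $2t-1$ columns. Enlarge this span to a space $U$ spanned by exactly $2t-1$ independent columns, so that $\dim U\ge m+1$. Apply Lemma~\ref{lem:last} to a vector $\mb{w}$ that completes the $t-1$ vectors to a basis of $W$. Then $W\subseteq U+\spa\{\mb{v}(y),\mb{v}(z)\}$.
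\end{proof}

The hypothesis cannot simply be dropped, since $\rho_2(\BCH(2,4))=6$ \cite{YS}.

\subsection{Lower bounds for $m\ge t$}

As in \cite{XY}, we test on syndromes whose first coordinate is zero. In (ii), the cube obstruction is due to \cite{OO}. The scaling by a noncube is taken from \cite{XY}, where it is credited to Thornburgh.

\begin{thm}\label{thm:smallt}
\begin{itemize}
\item[(i)] Let $m\ge t$, and let $k$ be the least positive integer with $\binom k2\ge t$. Then $\rho_t\ge t+k$. In particular, $\rho_2\ge5$, $\rho_3\ge6$, and $\rho_4\ge8$ (the last for $m\ge4$).
\item[(ii)] If $m$ is even, then $\rho_3\ge7$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $B\subseteq\F_q$ be a subspace of dimension $t$, and suppose that $\{0\}\times B$ lies in $U=\spa\{\mb{v}(x_1),\dots,\mb{v}(x_r)\}$. Let $e_1,\dots,e_l$ be a basis of $E=\spa\{x_1,\dots,x_r\}$. Projection to the first coordinate maps $U$ onto $E$ and kills $\{0\}\times B$, so $r\ge t+l$.

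The map $\beta(x,y)=xy(x+y)$ is $\F_2$-bilinear and alternating, and
\[\mb{v}(x+y)=\mb{v}(x)+\mb{v}(y)+(0,\beta(x,y)).\]
Hence $U$ lies in the span of the vectors $\mb{v}(e_i)$ and $(0,\beta(e_i,e_j))$, $i<j$. As the $e_i$ are independent, $B\subseteq\spa\{\beta(e_i,e_j):i<j\}$. Thus $t\le\binom l2$, and so $l\ge k$.

(ii) If $t=3$ and $r\le6$ above, then $l=3$ and the three elements $\beta(e_i,e_j)$ form a basis of $B$. The nonzero elements of $B$ are then the seven values $xy(x+y)$, one for each plane $\{0,x,y,x+y\}$ in $E$. Each nonzero element of $E$ lies in three planes, so the product of the nonzero elements of $B$ is a cube. For even $m$ there is a noncube $\lambda\in\F_q^*$. Replacing $B$ by $\lambda B$ multiplies the product by the noncube $\lambda^7$, so six columns cannot suffice for both $B$ and $\lambda B$.
\end{proof}

Together with Theorem~\ref{thm:all}, this gives $\rho_2=5$ for $m\ne4$, $\rho_3=7$ for even $m\ne6$, and $\rho_3\in\{6,7\}$ for odd $m$.

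\section{Conclusion}\label{sec:conc}

The bounds $2t\le\rho_t(\BCH(2,m))\le2t+1$ for large $m$ follow from counting and a single squared exponential sum, and the upper bound in fact holds for all $m\ne2t$. On the line $m=2t$, Theorem~\ref{thm:up} still gives $\rho_t\le\rho_{t-1}+\rho_1\le2t+2$. We do not know whether this value is attained for any $t\ge3$. Which of $2t$ and $2t+1$ occurs for large $m$ also remains open in general.

\end{document}
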